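\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\ue}{\underline\eta}
\newcommand{\be}{\bar\eta}

\title{Coarsening of the condensate in disordered zero-range processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider attractive nearest-neighbour zero-range processes on $\Z$ in which every site has a random speed. Examples are the exclusion process with particlewise disorder, queues in series with feedback, and diffusion among slow sites. Above a critical density the excess mass condenses on ever slower sites. If the speed distribution varies regularly with index $\alpha>1$ at its lower edge, the spacing of these sites at time $t$ is predicted to have exponent $\alpha/(\alpha+1)$ in the presence of a drift (Krug and Ferrari, 1996) and $\alpha/(2\alpha+1)$ in its absence (Barma and Jain, 2002). We prove both predictions and identify the scaling limit, which is given by a variational problem over a Poisson process. In each window of the coarsening length, finitely many sites carry the whole excess. With a drift, the current has Weibull fluctuations. For the exclusion process this turns the distributional bounds of Grigorescu, Kang and Sepp\"al\"ainen into a limit theorem. The proof adapts a method that Dereich, Mailler and M\"orters developed for reinforced branching processes.
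\end{abstract}

\tableofcontents

\section{Background and motivation}

This paper is about the way a condensate builds up in a conservative particle system with quenched disorder. In such a system mass has to be transported to the condensate, and so condensation proceeds by \emph{coarsening}: many small piles form quickly, and fewer and larger ones survive as time passes. We determine where these piles are and how large they are.

The parameters of the model are
\begin{itemize}
\item a number $p\in[\frac12,1]$, and $q=1-p$;
\item a nondecreasing function $g\colon\N_0\to[0,1]$ with $g(0)=0<g(1)$ and $g(n)\to1$;
\item a probability measure $\mu$ on $(c,1]$, where $c>0$ is the infimum of its support.
\end{itemize}
The sites $x\in\Z$ receive independent \emph{speeds} $r_x$ with law $\mu$. A site $x$ holding $n$ particles emits one of them at rate $r_xg(n)$. The particle moves to $x+1$ with probability $p$ and to $x-1$ with probability $q$. We write $\eta_s(x)$ for the number of particles at $x$ at time $s$. The \emph{current} $J_x(s)$ is the net number of jumps from $x$ to $x+1$ up to time $s$.

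For $0\le z<1$ let $\nu_z(n)$ be the probability weights on $\N_0$ proportional to $z^n/(g(1)\cdots g(n))$, and let $R(z)$ be their mean. For every $\phi\le c$ the product of the laws $\nu_{\phi/r_x}$ is invariant, see \cite{An82,BFL96}. The densest of these equilibria has the \emph{critical density}
\[
\rho_c=\int R(c/r)\,\mu(dr).
\]
We are interested in the case $\rho_c<\infty$. Throughout, the variables $\eta_0(x)$ are i.i.d., independent of the speeds, and have a finite mean $\rho>\rho_c$. We call $a=\rho-\rho_c$ the \emph{excess density}.

Three special cases have received particular attention.

\textbf{Example 1:} \emph{Cars on a single lane.}

Take $p=1$ and $g(n)=1$ for $n\ge1$. Read $x$ as the label of a car, counted from front to back, and $\eta_s(x)$ as the gap in front of it. This is the totally asymmetric exclusion process with particlewise disorder, and $J_x(s)$ is the distance travelled by car $x$. Its phase transition was found by Benjamini, Ferrari and Landim \cite{BFL96}, Evans \cite{Ev96}, and Krug and Ferrari \cite{KF96}. When $\rho>\rho_c$, large gaps open in front of slow cars and platoons form behind them.

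Suppose that $\mu(c,c+\eps]\sim k\eps^\alpha$. Krug and Ferrari predicted that the platoons grow like $t^{\alpha/(\alpha+1)}$, as they do in the ballistic model of Ben-Naim, Krapivsky and Redner \cite{BKR94}; see also \cite{JB03}. Sepp\"al\"ainen and Krug \cite{SK99} proved the hydrodynamic limit, and there are now very general shape theorems for the associated growth model \cite{EJS21}. The closest earlier work is by Grigorescu, Kang and Sepp\"al\"ainen \cite{GKS04}. For initial gaps of finite variance they show that $J_0(t)-ct$ has order $t^{\alpha/(\alpha+1)}$, and they bound its distribution from above and below. The two bounds do not match. This leaves two questions: \emph{Is there a limit law, and what do the platoons look like?}

\textbf{Example 2:} \emph{Queues in series with feedback.}

For $p>\frac12$ and general $g$ the sites are service stations, whose rate depends on the queue length and which send some customers back. Andjel, Ferrari, Guiol and Landim \cite{AFGL00}, for $p=1$, and Bahadoran, Mountford, Ravishankar and Saada \cite{BMRS17} proved that the process converges locally to the critical equilibrium. Thus the excess disappears from every fixed window. On the hydrodynamic scale, studied in \cite{BMRS20}, it does not move at all. The condensate lives on a scale between these two. The variational coupling used in Example~1 is not available here, and we know of no earlier result identifying this scale.

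\textbf{Example 3:} \emph{Diffusion among slow sites.}

For $p=\frac12$ and $g$ as in Example~1, Barma and Jain \cite{BJ02} describe the piles as boundaries of regions in which mass diffuses. They conclude, for $\alpha>2$, that relaxation over a distance $L$ takes a time of order $L^{2+1/\alpha}$. Their argument is heuristic, and to our knowledge no proof has been given. We shall see that the exponent is correct for all $\alpha>1$.

Our approach comes from the work of Dereich, Mailler and M\"orters \cite{DMM17} on reinforced branching processes, which was developed further in \cite{MMS21}. There, families with independent fitnesses compete, and each has a handicap, its birth time, which cannot be computed precisely. The key idea of \cite{DMM17} is that a crude estimate suffices. One traps the handicaps between those of explicit processes with slightly different rates. One then zooms into the window in which handicap and fitness deficit are comparable. In this window the competitors form a Poisson process, and the competitors outside it are shown to be negligible.

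Here the competitors are the slow sites. The handicap of a site is the mass released between it and the point of observation, and the explicit processes are two equilibria, one just below and one just above criticality. The new difficulty is that the competitors interact by exchanging mass. We deal with this by a maximum principle.

\section{Statement of the results}

We assume that, for some $\alpha>1$ and a slowly varying function $\ell$,
\begin{equation}\tag{RV}\label{RV}
\mu(c,c+\eps]=\eps^\alpha\ell(\eps),
\end{equation}
and that, for some $\gamma\in[1,\alpha)$,
\begin{equation}\tag{Sat}\label{Sat}
1-g(n)=O(n^{-1/\gamma}).
\end{equation}

\begin{remark}
These assumptions imply $\rho_c<\infty$, see Section~\ref{s:graph}, and under regular variation they exclude only boundary cases. Indeed $R(z)\ge z/(1-z)$, so $\rho_c=\infty$ if $\alpha<1$. If $1-g(n)\ge n^{-1/\gamma}$ for some $\gamma>\alpha$ and all large $n$, then $\nu_z(n)$ increases up to $n\approx(1-z)^{-\gamma}$, and again $\rho_c=\infty$.
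\end{remark}

We begin with a heuristic argument. A site $z$ carrying a large pile emits particles at its full speed $r_z$. If $p>\frac12$, the current leaving it up to time $s$ is about $(p-q)r_zs$. The sites downstream relax to density $\rho_c$ and release $a$ particles each. This suggests that $J_x(s)\approx(p-q)r_zs+a(x-z)$, where $z\le x$ minimises the right hand side. The smallest of $L$ speeds exceeds $c$ by about
\[
\sigma_L=\inf\{\eps>0\colon\mu(c,c+\eps]\ge1/L\},
\]
so the two terms compete when $s\sigma_L\approx L$. If $p=\frac12$, a speed difference $\sigma_L$ over a distance $L$ drives a current of only $\sigma_L/L$ per unit time. We therefore put
\[
t_L=\frac{L}{(p-q)\sigma_L}\quad\text{if }p>\tfrac12,
\qquad\qquad
t_L=\frac{L^2}{\sigma_L}\quad\text{if }p=\tfrac12 .
\]
Solving for $L$ gives $L=t^{\alpha/(\alpha+1)+o(1)}$ and $L=t^{\alpha/(2\alpha+1)+o(1)}$, respectively.

We record the slow sites in the point process
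\[
\Pi_L=\sum_{x\in\Z}\delta_{(x/L,\,f_x)},\qquad f_x=\frac{r_x-c}{\sigma_L}.
\]
By \eqref{RV} it converges in distribution, vaguely on $\R\times[0,\infty)$, to the Poisson process $\Pi$ with intensity $dy\,\alpha f^{\alpha-1}df$, see \cite[Proposition~3.21]{Re87}.

For $\theta>0$ and $y\in\R$ define, if $p>\frac12$,
\begin{equation}\label{Vasym}
V_\theta(y)=\inf\big\{\theta f'+a(y-y')\colon (y',f')\in\Pi,\ y'\le y\big\},
\qquad j_\theta=V_\theta .
\end{equation}
If $p=\frac12$ define
\begin{equation}\label{Vsym}
V_\theta(y)=\inf\big\{\theta\bar f+a(y-y')(y''-y)\colon (y',f'),(y'',f'')\in\Pi,\ y'\le y\le y''\big\},
\qquad j_\theta=-\tfrac12V_\theta'.
\end{equation}
Here $\bar f$ is the linear interpolation of $f'$ and $f''$ at $y$, and $V'_\theta$ is the right derivative. Equivalently, $V_\theta(y)+ay^2$ is the greatest convex function below the points $(y',\theta f'+ay'^2)$.

In both cases $y\mapsto ay-j_\theta(y)$ is a nondecreasing step function. We denote its Stieltjes measure by $m_\theta$. The same definitions with $\Pi_L$ in place of $\Pi$ give $V^L_\theta$, $j^L_\theta$ and $m^L_\theta$. These depend on the speeds only.

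\begin{thm}[The speeds determine the current]\label{th:current}
Assume \eqref{RV} and \eqref{Sat}. For all $A>0$ and $0<\theta_1<T$, as $L\to\infty$,
\[
\sup_{\theta_1\le\theta\le T}\ \max_{|x|\le AL}\
\Big|\frac{J_x(\theta t_L)-(p-q)c\,\theta t_L}{L}-j^L_\theta(x/L)\Big|\longrightarrow0
\quad\text{in probability.}
\]
\end{thm}

\begin{remark}
For $p>\frac12$ the theorem says that, for $s$ of order $t_L$ and $|x|$ at most of order $L$,
\[
J_x(s)=\min_{z\le x}\big\{(p-q)r_zs+a(x-z)\big\}+o(L).
\]
The function $g$ enters only through $\rho_c$.
\end{remark}

The currents determine the configuration, and so we obtain the scaling limit of the condensate. We write $\Longrightarrow$ for convergence in distribution.

\begin{thm}[Poisson limit of the condensate]\label{th:cond}
Assume \eqref{RV} and \eqref{Sat}. As $L\to\infty$,
\begin{align*}
\frac1L\sum_{x}\eta_{\theta t_L}(x)\,\delta_{x/L}&\Longrightarrow\rho_c\,dy+m_\theta
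&&\text{vaguely on }\R,\\
\sum_{x}\delta_{(x/L,\ \eta_{\theta t_L}(x)/L)}&\Longrightarrow\sum_{y\colon m_\theta(\{y\})>0}\delta_{(y,\,m_\theta(\{y\}))}
&&\text{vaguely on }\R\times(0,\infty].
\end{align*}
The convergence holds jointly for any finite set of times $\theta>0$. Almost surely $m_\theta$ is purely atomic, with finitely many atoms in each bounded interval.
\end{thm}

\begin{remark}
In a window of length $L$, a tight number of sites hold of order $L$ particles each, and the remaining sites are at the critical density. On the coarsening scale the condensation is thus \emph{extensive}. This is the opposite of what happens in \cite{DMM17}, where no family holds a positive fraction of the condensate.
\end{remark}

\begin{remark}
For $p=\frac12$ the limit is a power diagram. By convex duality, the atom at a point of $\Pi$ equals $a$ times the length of the set of $y$ for which this point minimises $\theta f'+a(y'-y)^2$.
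\end{remark}

Several characteristics of the limit can be computed.

\begin{cor}[Limit laws]\label{cor}\
\begin{enumerate}[(i)]
\item If $p>\frac12$, then for $z\ge0$,
\[
\lim_{L\to\infty}\mathbb P\big(J_0(t_L)-(p-q)c\,t_L>zL\big)=\exp\Big(-\frac{z^{\alpha+1}}{(\alpha+1)a}\Big).
\]
\item If $p>\frac12$, the mean number of atoms of $m_1$ per unit length with mass larger than $z\ge0$ is
\[
\int_0^\infty\alpha f^{\alpha-1}\exp\Big(-\frac{(z+f)^{\alpha+1}}{(\alpha+1)a}\Big)\,df.
\]
\item The set of atoms of $m_\theta$ decreases in $\theta$. Its intensity is $\Lambda\theta^{-\alpha/(\alpha+1)}$ if $p>\frac12$, and $\Lambda\theta^{-\alpha/(2\alpha+1)}$ if $p=\frac12$, where $\Lambda=\mathbb E[V_1(0)^\alpha]\in(0,\infty)$.
\end{enumerate}
\end{cor}

\begin{remark}
In Example~1 with $\mu(c,c+\eps]\sim k\eps^\alpha$, part (i) becomes
\[
\lim_{t\to\infty}\mathbb P\big(J_0(t)-ct>z\,t^{\alpha/(\alpha+1)}\big)=\exp\Big(-\frac{k\,z^{\alpha+1}}{(\alpha+1)(\rho-\rho_c)}\Big).
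\]
This is the limit law for the quantity bounded in \cite{GKS04}, and it needs only a first moment of the initial gaps. The atoms of $m_\theta$ are the leaders of the platoons, and their masses are the gaps between platoons. Theorem~\ref{th:cond} and part (iii) confirm the predictions of \cite{KF96} and \cite{BJ02}.
\end{remark}

In Section~3 we construct the process and place it above a slightly subcritical equilibrium. Section~4 gives crude bounds on the currents. Section~5 treats the competition between finitely many slow sites, and Section~6 shows that all other sites relax to the critical density. The main results are proved in Section~7. Section~8 lists some open problems.

\section{Construction and first reductions}

From now on we write $\sigma=\sigma_L$ and $t=t_L$. Intervals of sites are intervals in $\Z$.

\subsection{The graphical construction}\label{s:graph}

Attach to each bond $(x,x+1)$ two independent Poisson clocks, one of rate $p$ pointing right and one of rate $q$ pointing left. Each ring carries an independent mark $U$, uniform on $[0,1]$. When a clock pointing away from a site $z$ rings, a particle crosses the bond if $U\le r_zg(\eta(z))$. All our processes use the same clocks and marks. As $g$ is nondecreasing, this coupling preserves the coordinatewise order.

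Let $F_x(s)=\int_0^sr_xg(\eta_{s'}(x))\,ds'$. Then
\begin{equation}\label{basic}
\eta_s(x)=\eta_0(x)+J_{x-1}(s)-J_x(s),\qquad J_x=pF_x-qF_{x+1}+M_x,
\end{equation}
where the $M_x$ are orthogonal martingales whose predictable variation at time $s$ is at most $s$.

Under $\nu_z$ the function $g$ has mean $z$. The function $R$ is continuous and increasing, and
\begin{equation}\label{nu}
\log\sum_ne^{\beta n}\nu_z(n)=\int_0^\beta R(ze^u)\,du\quad\text{if }ze^\beta<1,
\qquad\quad R(z)\le C(1-z)^{-\gamma}.
\end{equation}
For the last bound, note that by \eqref{Sat} we have $\nu_z(n)/\nu_z(n-1)=z/g(n)\le1-\frac{1-z}2$ once $n$ exceeds a constant multiple of $(1-z)^{-\gamma}$. As $\gamma<\alpha$, the function $(r-c)^{-\gamma}$ is $\mu$-integrable, and so $\rho_c<\infty$.

Fix $\kappa>0$ with $\gamma(\frac1\alpha+\kappa)<1-2\kappa$, and put $\sigma_-=L^{-1/\alpha-\kappa}$ and $\beta=L^{-1+\kappa}$. Since $\sigma=L^{-1/\alpha+o(1)}$, we have, for every fixed $h>0$,
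\begin{equation}\label{scales}
\beta\sigma_-^{-\gamma}\to0,\quad \beta=o(\sigma_-),\quad \sigma_-=o(\sigma),\quad L\sigma\to\infty,\quad t=o(L^3),\quad 1-g(\lfloor hL\rfloor)=o(\sigma).
\end{equation}

\subsection{A change of the initial configuration}

Let $\ue$ be the stationary process with marginals $\nu_{(c-\sigma_-)/r_x}$. Given the speeds, we take $\ue_0$ independent of $\eta_0$. The next lemma rearranges $\eta_0$ slightly so that it dominates $\ue_0$.

\begin{lem}\label{l:init}
There is a configuration $\eta'_0\ge\ue_0$ such that, with probability tending to one,
\[
|J_x(s)-J'_x(s)|\le L^{1-\kappa/2}\qquad\text{and}\qquad\Big|\sum_{z\in I}\big(\eta'_0(z)-\eta_0(z)\big)\Big|\le L^{1-\kappa/2}
\]
for all $|x|\le L^2$, $s\le L^4$ and intervals $I\subset[-L^2,L^2]$. Here $J'$ is the current of the process started from $\eta'_0$.
\end{lem}

\begin{proof}
Averaged over the speeds, the variables $X_x=\ue_0(x)-\eta_0(x)$ are i.i.d. For large $L$ we have $e^\beta(c-\sigma_-)\le c-\sigma_-/2$. Hence $R(e^\beta(c-\sigma_-)/r)$ is bounded both by $R(c/r)$ and by a multiple of $\sigma_-^{-\gamma}$. By \eqref{nu} and \eqref{scales},
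\[
\mathbb Ee^{\beta X_0}\le\big(1+\beta\rho_c+o(\beta)\big)\big(1-\beta\rho+o(\beta)\big)\le1 .
\]
Let $W_x=\sup_{z\le x}\sum_{z<y\le x}X_y\ge0$. Doob's inequality gives $\mathbb P(W_x>k)\le e^{-\beta k}$. So with probability tending to one, $W_x\le L^{1-\kappa/2}$ for all $|x|\le L^6$. Put
\[
\eta'_0(x)=\eta_0(x)+W_x-W_{x-1}.
\]
As $W_x=\max(W_{x-1}+X_x,0)$, we have $\eta'_0\ge\ue_0$. The second bound follows by telescoping.

Now let $w_x(s)=J_x(s)-J'_x(s)+W_x$, so that $w_x-w_{x-1}=\eta'_s(x)-\eta_s(x)$. If only one of the two processes jumps across $(x,x+1)$, it is the one with more particles at the departure site. Hence $w_x$ moves by one unit towards $w_{x-1}$ or towards $w_{x+1}$. It follows that $w_x(s)$ lies in the range of the initial values $W_z$ at those bonds from which $(x,x+1)$ can be reached by successive rings at adjacent bonds. The probability of such a chain of length $n$ ending at a given bond is at most $(2s)^n/n!$. With probability tending to one, all chains relevant for $|x|\le L^2$ and $s\le L^4$ therefore stay in $[-L^6,L^6]$. Then $w_x(s)$ and $W_x$ both lie in $[0,L^{1-\kappa/2}]$.
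\end{proof}

It is enough to prove Theorem~\ref{th:current} for $\eta'$. Until the end of Section~\ref{s:pf1} we write $\eta$ for $\eta'$. Thus $\eta_s\ge\ue_s$ for all $s$, and, for every $B$,
\begin{equation}\label{lln0}
\max_{I\subset[-BL,BL]}\ \frac1L\Big|\sum_{x\in I}\eta_0(x)-\rho|I|\Big|\longrightarrow0\quad\text{in probability,}
\end{equation}
where the maximum is over intervals.

\subsection{Fixing the speeds}\label{s:fix}

It suffices to show that every sequence $L\to\infty$ has a subsequence along which Theorem~\ref{th:current} holds. By Skorokhod's theorem we can realise $\Pi$, and a sequence of speeds for each $L$, in such a way that $\Pi_L\to\Pi$ almost surely. Along a subsequence the following then hold almost surely, for all $B,k\in\N$:
\begin{itemize}
\item \eqref{lln0} is true conditionally on the speeds;
\item $\sum_{x\in I}R(c/r_x)=\rho_c|I|+o(L)$, uniformly over intervals $I\subset[-BL,BL]$;
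\item $\frac1L\sum_{|x|\le BL}(r_x-c)^{-\gamma}\mathbf 1\{r_x\le c+\frac1k\}\to2B\int_{(c,c+1/k]}(r-c)^{-\gamma}\mu(dr)$.
\end{itemize}
Almost surely the points of $\Pi$ have distinct abscissae, which are dense in $\R$. There are points with arbitrarily small $f$ arbitrarily far out on both sides, and there are no points on any line with rational coefficients.

We fix a realisation with all these properties and write $\mathbf P$ and $\mathbf E$ for the conditional law and expectation. Constants may depend on $\Pi$. To every point $(y,f)$ of $\Pi$ corresponds a site $u=u(L)$ with $(u/L,f_u)\to(y,f)$. We call such a site a \emph{defect}.

The symbol $o(1)$ denotes a term that tends to zero in $\mathbf P$-probability as $L\to\infty$, with all other parameters fixed. It is always uniform in the times, sites and intervals under consideration.

\begin{lem}\label{l:V}\
\begin{enumerate}[(a)]
\item The measure $m^L_\theta$ is purely atomic. If it has an atom at $y$, then $y=x/L$ for a site $x$ with $V^L_\theta(y)=\theta f_x$. The analogue holds for $m_\theta$, which has locally finitely many atoms.
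\item For every site $x$ and $0<\theta'<\theta$, we have $0\le V^L_\theta(x/L)\le\theta f_x$ and $V^L_\theta(x/L)-V^L_{\theta'}(x/L)\le(\theta-\theta')f_x$.
\item For every $B$, the quantity $\limsup_L\sup_{|y|\le B}V^L_\theta(y)$ is finite and nondecreasing in $\theta$, and it tends to zero as $\theta\downarrow0$.
\item We have $j^L_\theta(y)\to j_\theta(y)$ whenever $y$ is not the abscissa of a point of $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p>\frac12$, then $ay-j_\theta(y)=\sup_{y'\le y}(ay'-\theta f')$. For bounded $y$ only points in a compact set matter, uniformly in large $L$. This gives (a) and (d) in this case.

If $p=\frac12$, the points $(y',\theta f'+ay'^2)$ form a locally finite set lying above a parabola. Their convex minorant $V_\theta(y)+ay^2$ is therefore a polygon with vertices in this set, and its slope is $2(ay-j_\theta(y))$. This gives (a).

For (b), the definitions show that $\theta\mapsto V^L_\theta(x/L)$ is concave, nondecreasing and between $0$ and $\theta f_x$. Its increments are then at most $(\theta-\theta')f_x$. For (c), use as competitors in \eqref{Vasym} or \eqref{Vsym} a finite set of defects that is fine enough in $[-B-1,B+1]$.

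It remains to show (d) for $p=\frac12$. The convex minorant is the Legendre transform of $\lambda\mapsto\max(\lambda y'-\theta f'-ay'^2)$. For bounded $\lambda$ this maximum involves only points in a compact set, so it converges locally uniformly as $L\to\infty$. By (c) the minorants have locally bounded slopes, so only bounded $\lambda$ matter and the minorants converge. Derivatives of converging convex functions converge wherever the limit is differentiable.
\end{proof}

The last lemma of this section says that equilibria close to the critical one have density $\rho_c$ at all relevant times.

\begin{lem}\label{l:stat}
Fix $B\in\N$ and $\lambda>0$. Let $\phi$ be a function on an interval $I_L\subset[-BL,BL]$ such that $\max|\phi-c|\to0$ and
\[
r_x-\phi(x)\ge\lambda(r_x-c+\sigma_-)\qquad\text{for all }x\in I_L.
\]
Let $\zeta$ be a process driven by our clocks whose law on $I_L$ is, at all times, the product of the $\nu_{\phi(x)/r_x}$. Then
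\[
\frac1L\sum_{x\in I}\zeta_s(x)=\frac{\rho_c|I|}L+o(1)\qquad\text{for all intervals }I\subset I_L\text{ and }s\le L^4 .
\]
In particular this holds for $\ue$ on $[-BL,BL]$.
\end{lem}

\begin{proof}
By \eqref{nu} and \eqref{scales}, $R(e^{\pm\beta}\phi(x)/r_x)$ is at most a constant multiple of $(r_x-c)^{-\gamma}$. On the set where $r_x>c+1/k$, its difference from $R(c/r_x)$ tends to zero uniformly. The properties listed in Section~\ref{s:fix} thus give
\[
\sum_{x\in I}R(e^{\pm\beta}\phi(x)/r_x)=\rho_c|I|+o(L).
\]
By \eqref{nu} and the exponential Chebyshev inequality, for given $I$ and $s$ a deviation larger than $2\eps L$ has probability at most $2e^{-\beta\eps L}=2e^{-\eps L^\kappa}$. We take a union bound over $I$ and over integer times. Between integer times the mass in $I$ changes only when a clock at one of its two boundary bonds rings. With probability tending to one, none of these clocks rings more than $\sqrt L$ times in a unit time interval.
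\end{proof}

\section{Estimates for the currents}

We use the rescaled quantities
\[
\Phi_x(\theta)=\frac{F_x(\theta t)-c\,\theta t}{\sigma t},\qquad
\cJ_x(\theta)=\frac{J_x(\theta t)-(p-q)c\,\theta t}{L},\qquad0\le\theta\le T.
\]
The function $\Phi_x$ is continuous and piecewise linear, it starts at zero, and
\begin{equation}\label{dPhi}
\Phi_x'(\theta)=f_x-\frac{r_x}{\sigma}\big(1-g(\eta_{\theta t}(x))\big)\le f_x .
\end{equation}
Occupation numbers are nonnegative. So \eqref{basic} and \eqref{lln0} give, for $x\le x'$ in $[-BL,BL]$,
\begin{equation}\label{mono}
\cJ_{x'}\le\cJ_x+\rho\,\frac{x'-x}L+o(1).
\end{equation}

We first show that a very slow site is hardly ever idle.

\begin{lem}\label{l:idle}
Let $u$ be the defect corresponding to $(y,f)\in\Pi$. For all $T,z>0$,
\[
\limsup_L\mathbf P\Big(\sup_{\theta\le T}|\Phi_u(\theta)|>z\Big)\le\frac{fT}z .
\]
\end{lem}

\begin{proof}
We may assume that $fT<z$, so that $\Phi_u\le f_uT\le z$ for large $L$. By \eqref{dPhi} the process $\theta f_u-\Phi_u(\theta)$ is nonnegative and nondecreasing. Hence $-\Phi_u(\theta)\le Tf_u-\Phi_u(T)$. As $\eta\ge\ue$, we have $\mathbf EF_u(s)\ge(c-\sigma_-)s$. Thus $Tf_u-\Phi_u(T)$ has mean at most $T(f_u+\sigma_-/\sigma)\to Tf$, and Markov's inequality applies.
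\end{proof}

Next we express the current in terms of $\Phi$. For sites $u<v$ let $\langle\,\cdot\,\rangle_{u,v}$ be the average over $u\le x<v$ with weights proportional to $(q/p)^{x-u}$, where $0^0=1$. For $p=\frac12$ this is the uniform average. For $p>\frac12$ the average of $x-u$ is bounded.

\begin{lem}\label{l:flux}
For defects $u<v$,
\[
\langle\cJ\rangle_{u,v}=\Phi_u+o(1)\quad\text{if }p>\tfrac12,
\qquad\qquad
\langle\cJ\rangle_{u,v}=\frac{\Phi_u-\Phi_v}{2(v-u)/L}+o(1)\quad\text{if }p=\tfrac12 .
\]
\end{lem}

\begin{proof}
The weighted sum of the terms $pF_x-qF_{x+1}$ in \eqref{basic} telescopes, and we get
\begin{equation}\label{tele}
\langle J\rangle_{u,v}=\frac{pF_u-p(q/p)^{v-u}F_v}{\sum_{k=0}^{v-u-1}(q/p)^k}+\langle M\rangle_{u,v}.
\end{equation}
The first term is $(p-q)F_u+o(1)$ if $p>\frac12$, and $(F_u-F_v)/(2(v-u))$ if $p=\frac12$. The second term is a martingale. Its variance at time $Tt$ is at most $Tt$ in the first case and $Tt/(v-u)$ in the second. Both bounds are $O(L/\sigma)=o(L^2)$, and Doob's inequality completes the proof.
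\end{proof}

These two lemmas give the crude bounds that we need.

\begin{prop}\label{p:crude}
Let $B\in\N$ and $T,\eps>0$.
\begin{enumerate}[(a)]
\item There is $C$ such that $\liminf_L\mathbf P\big(|\cJ_x(\theta)|\le C\text{ for all }|x|\le BL,\ \theta\le T\big)\ge1-\eps$.
\item Let $u_-<u_+$ be defects in $[-BL,BL]$. For all sufficiently small $\theta_0>0$ and every finite set $S$ of defects in $[u_-,u_+]$,
\[
\limsup_L\mathbf P\Big(\min_{u\in S}\Phi_u(\theta_0)<-3\eps\Big)\le2\eps .
\]
The threshold for $\theta_0$ does not depend on $S$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take two defects $u<v$ to the left of $-BL$. By Lemmas~\ref{l:idle} and~\ref{l:flux}, the variables $\sup_{\theta\le T}|\langle\cJ\rangle_{u,v}|$ are tight. At each time some $x\in[u,v)$ has $\cJ_x\le\langle\cJ\rangle_{u,v}$, and \eqref{mono} then bounds $\cJ$ from above on $[-BL,BL]$. Two defects to the right of $BL$ give the lower bound in the same way.

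(b) Let $C$ be as in (a) and put $C'=2C+\rho$. On the event in (a), any two given defects $u<v$ in $[u_-,u_+]$ satisfy
\begin{equation}\label{lip}
\Phi_u\ge\Phi_v-C'\,\frac{v-u}L+o(1).
\end{equation}
For $p=\frac12$ this is immediate from Lemma~\ref{l:flux}. For $p>\frac12$, that lemma and \eqref{mono} give $\Phi_u\ge\cJ_v-\rho(v-u)/L+o(1)$. Applied to $v$ and a further defect to its right, they also give $\Phi_v\le\cJ_v+o(1)$.

Choose a finite set $S_0$ of defects in $[u_-,u_+]$ that contains $u_\pm$ and whose gaps are smaller than $\eps L/C'$. By Lemma~\ref{l:idle}, if $\theta_0$ is small, then $\Phi_v(\theta_0)\ge-\eps$ for all $v\in S_0$, except on an event of limiting probability at most $\eps$. Now apply \eqref{lip} to each $u\in S\setminus S_0$ and the next $v\in S_0$ on its right.
\end{proof}

\section{Local convergence}

This section treats the competition between finitely many sites $x_0<\dots<x_n$ in $[-BL,BL]$, where $B\ge1$ and $n\ge2$. The argument is deterministic. It is a stability estimate for a reflection problem of the kind studied by Harrison and Reiman \cite{HR81}.

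Put $y_i=x_i/L$ and $d_i=y_{i+1}-y_i$. For $v\in\R^{n+1}$ define, if $p>\frac12$,
\[
\cG_i(v)=v_i,\qquad(\cL v)_i=v_{i-1}-v_i,\qquad b_i=d_{i-1},
\]
and, if $p=\frac12$,
\[
\cG_i(v)=\frac{v_i-v_{i+1}}{2d_i}-\frac{ad_i}2,\qquad
(\cL v)_i=\frac{v_{i-1}-v_i}{2d_{i-1}}+\frac{v_{i+1}-v_i}{2d_i},\qquad
b_i=\frac{d_{i-1}+d_i}2 .
\]
Here $\cG_i$ is defined for $0\le i<n$, and $(\cL v)_i$ and $b_i$ for $0<i<n$. In both cases
\begin{equation}\label{GL}
\cG_{i-1}(v)+ad_{i-1}-\cG_i(v)=(\cL v)_i+ab_i .
\end{equation}

We abbreviate $\Phi_i=\Phi_{x_i}$, $f_i=f_{x_i}$ and $V_i(\theta)=V^L_\theta(y_i)$. Suppose that
\begin{equation}\label{atoms}
\text{for all }\theta\in[\theta_0,T],\text{ every atom of }m^L_\theta\text{ in }(y_0,y_n)\text{ is one of the }y_i .
\end{equation}
Then $j^L_\theta$ has slope $a$ on each interval $[y_i,y_{i+1})$. If $p=\frac12$, its integral over this interval is $(V_i-V_{i+1})/2$. In both cases we obtain
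\begin{equation}\label{exact}
j^L_\theta(y)=\cG_i(V)+a(y-y_i)\ \text{ on }[y_i,y_{i+1}),
\qquad
m^L_\theta(\{y_i\})=(\cL V)_i+ab_i\ \text{ for }0<i<n.
\end{equation}
The next proposition shows that $\Phi$ is close to $V$ if it nearly satisfies the second of these equations.

\begin{prop}\label{p:local}
Assume \eqref{atoms}. Let $\eps>0$, $\eps'=\eps/(4B^2+T)$ and $h=\frac14\eps'\min_ib_i$. Suppose that
\begin{enumerate}[(i)]
\item $|\Phi_i-V_i|\le\eps$ on $[\theta_0,T]$ for $i\in\{0,n\}$;
\item $V_i(\theta_0)-\Phi_i(\theta_0)\le\eps$ for all $i$;
\item $|\eta_{\theta t}(x_i)/L-(\cL\Phi(\theta))_i-ab_i|\le h$ for all $0<i<n$ and $\theta\in[\theta_0,T]$;
\item $hL\ge1$ and $1-g(\lfloor hL\rfloor)<\eps'\sigma$.
\end{enumerate}
Then $|\Phi_i-V_i|\le3\eps$ on $[\theta_0,T]$ for all $i$.
\end{prop}

\begin{proof}
Let $\chi_i=y_i-y_0$ if $p>\frac12$, and $\chi_i=(y_i-y_0)(y_n-y_i)$ if $p=\frac12$. Then $0\le\chi_i\le4B^2$ and $(\cL\chi)_i=-b_i$. Put $\psi_i=2\eps+\eps'\chi_i$ and $D_i=V_i-\Phi_i$. Write $m_i=m^L_\theta(\{y_i\})$ and $n_i=\eta_{\theta t}(x_i)/L$. By (iii) and \eqref{exact}, for $0<i<n$,
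\[
|(\cL D)_i-(m_i-n_i)|\le h,\qquad(\cL\psi)_i\le-4h .
\]
As $\psi_i+\eps'T\le3\eps$, it suffices to show that $-\psi_i\le D_i\le\psi_i+\eps'\theta$.

Suppose that at some time $\theta$ the vector $D+\psi$ has a negative minimum, attained at $i$. By (i) we have $0<i<n$. Hence
\[
0\le(\cL(D+\psi))_i\le m_i-n_i-3h,
\]
and so $m_i>0$. Lemma~\ref{l:V}(a) and \eqref{dPhi} now give $V_i=\theta f_i\ge\Phi_i$. Thus $D_i\ge0$, which is a contradiction.

For the upper bound let $E_i(\theta)=D_i(\theta)-\psi_i-\eps'\theta$. These functions are continuous. They are negative at $\theta_0$ by (ii), and $E_0$ and $E_n$ stay negative by (i). Suppose that there is a first time $\theta\le T$ at which $E_i(\theta)=0$ for some $i$. Then $0<i<n$ and
\[
0\ge(\cL E)_i\ge m_i-n_i+3h,
\]
so $n_i\ge3h$. Just before time $\theta t$, the site $x_i$ therefore holds at least $3hL-1\ge hL$ particles. By \eqref{dPhi} and (iv), $\Phi_i'>f_i-\eps'$ on a left neighbourhood of $\theta$. By Lemma~\ref{l:V}(b), $V_i$ grows at rate at most $f_i$. So $E_i$ is strictly decreasing on this neighbourhood, and it was positive before time $\theta$. This contradicts the choice of $\theta$.
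\end{proof}

\section{Negligibility of sites outside the main window}

We now show that a site whose speed is far from $c$, on the scale $\sigma$, carries no part of the condensate. Fix $B,K\in\N$ and put
\[
\phi(x)=c+2K\sigma\quad\text{if }p>\tfrac12,
\qquad\qquad
\phi(x)=c+K\sigma\Big(2-\frac x{BL}\Big)\quad\text{if }p=\tfrac12 .
\]
Call a site $x\in[-BL,BL]$ \emph{marked} if $r_x\le\phi(x)$. Every site in this range with $f_x\le K$ is marked. Since $\Pi_L\to\Pi$ and $\Pi$ has no points on rational lines, for large $L$ the marked sites are the defects of a fixed finite set of points of $\Pi$. For the same reason there is $\lambda_1>0$ such that all other sites in $[-BL,BL]$ satisfy
\begin{equation}\label{margin}
r_x-\phi(x)\ge\lambda_1\sigma .
\end{equation}

\begin{prop}\label{p:bulk}
Let $B\in\N$, $0<\theta_0<T$ and $\eps>0$. For all sufficiently large $K$ there are events of lower limiting probability at least $1-\eps$ on which the following holds. If $x_i<x_{i+1}$ are consecutive marked sites, then
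\[
\cJ_x(\theta)=\cG_i(\Phi(\theta))+a\,\frac{x-x_i}L+o(1)\qquad\text{for }x_i\le x<x_{i+1}\text{ and }\theta\in[\theta_0,T].
\]
\end{prop}

The proof compares $\eta$ with an equilibrium that carries a larger current.

\subsection{A supercritical equilibrium}

Let $u<v$ be consecutive marked sites. We define a process $\be$ on the interval $(u,v)$ with our usual clocks. Particles that jump to $u$ or $v$ disappear. When a clock pointing from $z\in\{u,v\}$ into the interval rings, a particle enters if $U\le\phi(z)$.

Inside the interval we have $\phi(x)=p\phi(x-1)+q\phi(x+1)$ and $\phi(x)<r_x$. By Jackson's theorem \cite{Ja63}, the product of the $\nu_{\phi(x)/r_x}$ is invariant for $\be$. We start $\be$ from this law and denote its currents by $\bar J$.

The next lemma rests on the classical fact that discrepancies of opposite sign cannot pass each other in a nearest-neighbour system; see \cite{Li76} and, for the disordered model, \cite{BMRS17}.

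\begin{lem}\label{l:order}
Suppose that, at some time $s_0$,
\[
\bar J_x(s_0)-J_x(s_0)>\sum_{u<z<v}\big(\eta_0(z)+\be_0(z)\big)\qquad\text{for all }u<x<v .
\]
Then $\eta_s\le\be_s$ on $(u,v)$ for all $s\ge s_0$.
\end{lem}

\begin{proof}
For $u\le x<v$ put
\[
w_x(s)=\bar J_x(s)-J_x(s)+\sum_{u<z\le x}\big(\eta_0(z)-\be_0(z)\big),
\]
so that $w_x-w_{x-1}=\eta_s(x)-\be_s(x)$. Call $x\in(u,v)$ an \emph{excess site} if this difference is positive. Let $H(s)$ be the maximum of $w_x(s)$ over the excess sites, and $H(s)=-\infty$ if there are none.

We claim that $H$ never increases. A jump made by both processes changes nothing. As $u$ and $v$ are marked, every jump of $\eta$ into the interval is also made by $\be$. There remain three cases.
\begin{itemize}
\item Only $\eta$ jumps, from $x$ to $x+1$. Then $x$ was an excess site, and $w_x$ drops by one. Only $x+1$ can become a new excess site, and in that case $w_{x+1}$ equals the old value of $w_x$.
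\item Only $\eta$ jumps, from $x$ to $x-1$. Then $x$ was an excess site, and $w_{x-1}$ rises by one, to at most $w_x$. Only $x-1$ can become a new excess site.
\item Only $\be$ jumps, from $x$. Then no excess site is created. The only value that can increase is $w_x$, and $x$ is not an excess site after the jump.
\end{itemize}
This proves the claim, and so $H(s_0)\le H(0)\le\sum_{u<z<v}\eta_0(z)$. The hypothesis implies that $w_x(s_0)$ exceeds this sum for all $x\in(u,v)$. Hence $H(s)=-\infty$ for all $s\ge s_0$.
\end{proof}

\subsection{Relaxation between marked sites}

\begin{proof}[Proof of Proposition~\ref{p:bulk}]
We work on the event of Proposition~\ref{p:crude}(a), whose constant $C$ does not depend on $K$. Let $u=x_i$ and $v=x_{i+1}$. By \eqref{margin} and $\phi\le c+3K\sigma$, Lemma~\ref{l:stat} applies to $\be$. In particular, with probability tending to one, each of $\eta_0$, $\be_0$ and $\be_{\theta_0t}$ has at most $3B\rho L$ particles in $(u,v)$.

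The identity \eqref{tele} holds for $\be$, with $\phi(u)s$ and $\phi(v)s$ in place of $F_u(s)$ and $F_v(s)$, and with the same bound on the martingale. The quantity $p\phi(x)-q\phi(x+1)$ does not depend on $x$. Therefore
\[
\frac{\langle\bar J(\theta_0t)\rangle_{u,v}-(p-q)c\,\theta_0t}L
=\frac{\theta_0t}L\big(p\phi(u)-q\phi(u+1)-(p-q)c\big)+o(1)\ge\frac{K\theta_0}{2B}+o(1).
\]
By conservation of mass, each $\bar J_x(\theta_0t)$ differs from this average by at most $6B\rho L$. Hence, for all $u<x<v$,
\[
\frac{\bar J_x(\theta_0t)-J_x(\theta_0t)}L\ge\frac{K\theta_0}{2B}-6B\rho-C+o(1).
\]
For large $K$, uniformly in the choice of $u$ and $v$, the constant on the right exceeds $7B\rho$. Lemma~\ref{l:order} then gives $\ue_s\le\eta_s\le\be_s$ on $(u,v)$ for all $s\ge\theta_0t$.

We apply Lemma~\ref{l:stat} to both bounds and use \eqref{basic} and \eqref{lln0}. This yields
\[
\cJ_x(\theta)-\cJ_u(\theta)=\frac1L\sum_{u<z\le x}\big(\eta_0(z)-\eta_{\theta t}(z)\big)=a\,\frac{x-u}L+o(1)
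\]
for $u\le x<v$ and $\theta\in[\theta_0,T]$. The average $\langle\,\cdot\,\rangle_{u,v}$ of $(x-u)/L$ is $o(1)$ if $p>\frac12$, and $d_i/2+o(1)$ if $p=\frac12$. Lemma~\ref{l:flux} now shows that $\cJ_u=\cG_i(\Phi)+o(1)$. As the number of marked sites is bounded for fixed $K$, the estimate holds for all consecutive pairs at once.
\end{proof}

\section{Proof of the scaling limit}

\subsection{Proof of Theorem~\ref{th:current}}\label{s:pf1}

We first show that, for every defect $u$,
\begin{equation}\label{odo}
\sup_{\theta_1\le\theta\le T}\big|\Phi_u(\theta)-V^L_\theta(u/L)\big|\longrightarrow0\quad\text{in $\mathbf P$-probability.}
\end{equation}
Let $\eps\in(0,1)$. We choose the parameters in three steps.

\emph{The boundary.} Take defects $u_-<u<u_+$ that correspond to points with $f<\eps^2/T$, and take $B\in\N$ with $u_\pm\in[-BL,BL]$. By Lemma~\ref{l:V}(b), $0\le V^L_\theta(u_\pm/L)\le\eps$ for $\theta\le T$. By Lemma~\ref{l:idle}, $|\Phi_{u_\pm}|\le\eps$ on $[0,T]$, except on an event of limiting probability at most $2\eps$.

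\emph{The initial time.} Take $\theta_0<\theta_1$ so small that Proposition~\ref{p:crude}(b) applies and that, by Lemma~\ref{l:V}(c), $V^L_{\theta_0}\le\eps$ on $[-B,B]$ for large $L$.

\emph{The marked sites.} Take $K$ so large that Proposition~\ref{p:bulk} applies, that $u$ and $u_\pm$ are marked, and that $V^L_T\le K\theta_0$ on $[-B,B]$ for large $L$. Let $u_-=x_0<\dots<x_n=u_+$ be the marked sites in $[u_-,u_+]$. By Lemma~\ref{l:V}(a), an atom of $m^L_\theta$ in $[-B,B]$ with $\theta\in[\theta_0,T]$ sits at a site with $f_x\le K$. Hence \eqref{atoms} holds.

We now check the hypotheses of Proposition~\ref{p:local} with $4\eps$ in place of $\eps$. The number $h$ there converges to a positive limit, so (iv) follows from \eqref{scales}. Conditions (i) and (ii) follow from the first two steps. On the event of Proposition~\ref{p:bulk}, the relations \eqref{basic}, \eqref{lln0} and \eqref{GL} give
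\[
\frac{\eta_{\theta t}(x_i)}L=\cJ_{x_i-1}(\theta)-\cJ_{x_i}(\theta)+o(1)=(\cL\Phi(\theta))_i+ab_i+o(1),
\]
which implies (iii). The exceptional events have limiting probability at most $5\eps$ in total. Outside them the supremum in \eqref{odo} is at most $12\eps$. This proves \eqref{odo}.

Now fix $A$ and a new $\eps>0$. Take two defects on either side of $[-AL,AL]$, and $B$ such that both lie in $[-BL,BL]$. Put $\theta_0=\theta_1$ and choose $K$ as in the third step, so that these two defects are marked. We apply \eqref{odo} to each of the finitely many marked sites. The spacings $d_i$ have positive limits, so $\cG_i(\Phi)-\cG_i(V)=o(1)$. Proposition~\ref{p:bulk} and \eqref{exact} then show that
\[
\cJ_x(\theta)=j^L_\theta(x/L)+o(1)\qquad\text{for }|x|\le AL\text{ and }\theta\in[\theta_1,T],
\]
on events of lower limiting probability at least $1-\eps$. As $\eps$ is arbitrary, the theorem holds for $\eta'$ under $\mathbf P$. Averaging over the speeds and using Lemma~\ref{l:init} completes the proof.\qed

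\subsection{Proof of Theorem~\ref{th:cond}}

We return to the original process, and keep a realisation of the speeds with $\Pi_L\to\Pi$ almost surely. By \eqref{basic}, the law of large numbers for $\eta_0$, and Theorem~\ref{th:current},
\[
\max_{-AL\le x<x'\le AL}\ \Big|\frac1L\sum_{x<z\le x'}\eta_{\theta t}(z)-\rho_c\,\frac{x'-x}L-m^L_\theta\big(\tfrac xL,\tfrac{x'}L\big]\Big|\longrightarrow0\quad\text{in probability.}
\]
Lemma~\ref{l:V}(d) gives $m^L_\theta\to m_\theta$ vaguely, and the first limit follows.

The case $x'=x+1$ shows that $\eta_{\theta t}(x)/L-m^L_\theta(\{x/L\})\to0$, uniformly in the window. By Lemma~\ref{l:V}(a) and (c), the atoms of $m^L_\theta$ in the window sit on a fixed finite set of defects. The limiting positions of these defects are distinct, so their masses converge one by one. This gives the second limit.

Both limits hold in probability on the same space, and hence jointly for finitely many $\theta$. The last assertion of the theorem is Lemma~\ref{l:V}(a).\qed

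\subsection{Proof of Corollary~\ref{cor}}

(i) By Theorem~\ref{th:current} and Lemma~\ref{l:V}(d), $\cJ_0(1)\Longrightarrow V_1(0)$. We have $V_1(0)>z$ if and only if $\Pi$ has no point in the set $\{(y,f)\colon y\le0,\ f+a|y|\le z\}$. This set has intensity
\[
\int_0^{z/a}(z-as)^\alpha\,ds=\frac{z^{\alpha+1}}{(\alpha+1)a}.
\]

(ii) Adding a point $(y,f)$ to $\Pi$ creates an atom of mass $(V_1(y)-f)_+$ at $y$. The claim follows from the Mecke formula, stationarity and (i).

(iii) In both cases a point $(y,f)\in\Pi$ carries an atom of $m_\theta$ if and only if $\theta f$ is smaller than the value of $V_\theta(y)$ computed without this point. As $V_\theta(y)/\theta$ is nonincreasing in $\theta$, the set of atoms decreases. By the Mecke formula its intensity is $\mathbb E[(V_\theta(0)/\theta)^\alpha]$.

The map $(y,f)\mapsto(\lambda y,\lambda^{-1/\alpha}f)$ preserves the law of $\Pi$. Take $\lambda=\theta^{\alpha/(\alpha+1)}$ if $p>\frac12$, and $\lambda=\theta^{\alpha/(2\alpha+1)}$ if $p=\frac12$. Then $V_\theta(0)/\theta$ has the law of $\lambda^{-1/\alpha}V_1(0)$, and the intensity is $\Lambda/\lambda$.

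With probability at least $1-2e^{-z^{\alpha+1}}$ there are points of $\Pi$ in both $[-z,0]\times[0,z]$ and $[0,z]\times[0,z]$. In that case $V_1(0)\le z+az+az^2$, and so $\Lambda<\infty$. Finally, if $\Lambda=0$ then $m_1=0$. This would make $V_1$ affine with slope $a$ if $p>\frac12$, and a concave parabola if $p=\frac12$. Both are impossible, as $V_1\ge0$.\qed

\section{Open problems}

\subsubsection*{The boundary of the condensation phase}
Our assumptions leave out $\alpha=1$, and rate functions with $1-g(n)=n^{-1/\alpha+o(1)}$. In both cases $\rho_c$ may be finite or infinite. The power-law margin is used chiefly in Lemmas~\ref{l:init} and~\ref{l:stat}. We expect Theorem~\ref{th:current} to hold whenever $\mu$ is regularly varying and $\rho_c<\infty$.

\subsubsection*{Infinite critical density}
For $\alpha<1$ we have $L\sigma_L\to0$, and the martingale terms in Lemma~\ref{l:flux} are no longer negligible on the scales used here. A scaling limit should then involve both the Poisson process of slow sites and the noise of the dynamics.

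\subsubsection*{Longer jumps and higher dimensions}
Lemmas~\ref{l:init} and~\ref{l:order} use that discrepancies cannot pass each other. It would be interesting to find a substitute for general jump kernels. In dimensions three and higher a slow site influences the flow only locally, and we expect a limit of mean-field type in place of a tessellation.

\end{document}
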